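\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quot}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Integral cohomology of powerful $p$-central $p$-groups}
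\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a powerful $p$-central $p$-group with the $\Omega$-extension
property. For $p\geq5$, Browder and Pakianathan expressed the first
Bockstein on $H^*(G;\F_p)$ in terms of a Lie ring. We prove, for every odd
$p$, that the entire ring $H^*(G;\Z_p)$ is naturally the cohomology of an
explicit Weil algebra of that Lie ring. This determines all higher
Bocksteins. The Lie correspondence at $p=3$ is established along the way.

We then show that the theorem is false without the extension property, and
false at $p=2$, where an additive version holds for quotients of uniform
groups. As an application, if $G$ has exponent $p^k$ then $H^m(G;\Z)$ is
killed by $p^{(k-1)\lfloor m/2\rfloor+1}$ for $m>0$. The congruence kernel
in $GL_n(\Z/p^{k+1})$ attains this bound in degree $2n$ whenever $n\leq p$.
\end{abstract}

\maketitle

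\section{Introduction and Motivation}

The prime $p$ is odd unless we say otherwise. We begin with the objects to
be compared.

\begin{defn}
A finite $p$-group $G$ is powerful if $[G,G]\subseteq G^p$. It is
$p$-central if the subgroup $\Omega_1(G)$ generated by its elements of order
$p$ is central. It has the $\Omega$-extension property ($\Omega$EP) if
$G\cong\hat G/\Omega_1(\hat G)$ for a $p$-central $p$-group $\hat G$.
\end{defn}

\begin{defn}
A presentation $\cP=(F,R,[\cdot,\cdot])$ consists of a free $\Z_p$-module
$F$ of finite rank, a submodule $R$ of finite index, and an alternating
bilinear bracket on $F$ such that $[F,R]\subseteq R$ and
$$
J(u,v,w)=[[u,v],w]+[[v,w],u]+[[w,u],v]\in R\qquad(u,v,w\in F).
$$
\end{defn}

Thus $F/R$ is a finite Lie ring, and every Lie ring of $p$-power order
arises in this way. The Campbell--Hausdorff formula for the bracket
$p[\cdot,\cdot]$ turns $F/pR$ into a group $\Exp(\cP)$; see
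section~\ref{sec: exp}.

Choose bases $e_i$ of $F$ and $e_i'$ of $R$, with dual bases $x_i$ and
$s_i$, where $1\le i\le n$. Put $x=\sum x_ie_i$, $s=\sum s_ie_i'$ and
$$
Q(x)=\sum_{i<j}x_ix_j[e_i,e_j],\qquad
J(x)=\sum_{i<j<l}x_ix_jx_l\,J(e_i,e_j,e_l).
$$

\begin{defn}
The Weil algebra of $\cP$ is
$W(\cP)=\wedge(x_1,\dots,x_n)\otimes\Z_p[s_1,\dots,s_n]$, where $\deg x_i=1$
and $\deg s_i=2$, with the derivation $D$ given by
\begin{equation}\label{eq: D}
Dx=s-Q(x),\qquad Ds=[s,x]-J(x).
\end{equation}
\end{defn}

The $\F_p$-cohomology of a powerful $p$-central group with the $\Omega$EP
is the tensor product of an exterior and a polynomial algebra (\cite{W1},
and \cite{BP} for uniform towers). For $p\geq5$, the main theorem of Browder
and Pakianathan \cite[Theorems 3.14 and 3.16]{BP} computes the Bockstein on
this ring. In our notation their answer is $D$ modulo $p$. This gives the
page $B_2^*$ of the Bockstein spectral sequence, but not the later pages.
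Pakianathan and Rogers \cite{PR} proposed an algebraic model for the later
pages and left open whether it is correct. We will prove:

\begin{quot}[\ref{thm: main}]
Let $p$ be odd. The powerful $p$-central $p$-groups with the $\Omega$EP are
exactly the groups $G\cong\Exp(\cP)$. For $A=\Z_p$ or $\Z/p^r$ there is a
natural isomorphism of graded rings
$$
H^*(G;A)\cong H^*(W(\cP)\otimes A,\,pD),
$$
induced by a quasi-isomorphism of complexes over $\Z_p$.
\end{quot}

\noindent
(For $p\geq5$ the first sentence follows from Weigel's Exp--Log
correspondence \cite{W2}, in the form given in \cite[\S3.1]{BP}. We do not
use that correspondence.)

Since $H^m(G;\Z)=H^m(G;\Z_p)$ for $m>0$, the theorem describes the integral
cohomology ring and the whole Bockstein spectral sequence. The case $A=\F_p$
recovers the formulas of \cite{BP} and extends them to $p=3$
(corollary~\ref{cor: tower}).

The complex $(W(\cP),pD)$ is itself the Weil algebra of
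$(F,pR,p[\cdot,\cdot])$, which presents the Lie ring whose
Campbell--Hausdorff group is $G$. So the comparison makes sense without the
$\Omega$EP, and one may ask whether that hypothesis is needed. It is:

\begin{quot}[\ref{thm: counter}]
For every odd $p$ there is a powerful $p$-central group $G$ of class two and
exponent $p^2$ for which $H^{4p-2}(G;\F_p)$ has smaller dimension than the
corresponding cohomology group of the Weil algebra of its Lie ring.
\end{quot}

At $p=2$ the ring isomorphism already fails for $\Z/4\times\Z/4$. We prove
the additive statement there for quotients of uniform pro-$2$ groups
(theorem~\ref{thm: lattice}), but we do not treat all powerful $2$-central
groups.

The last section contains applications to exponents. Let $\Gamma_{n,k}$ be
the kernel of $GL_n(\Z/p^{k+1})\to GL_n(\F_p)$, a group of exponent $p^k$.

\begin{quot}[\ref{thm: exponent}]
Let $G$ be a powerful $p$-central group with the $\Omega$EP, of exponent
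$p^k>1$. Then $p^{(k-1)\lfloor m/2\rfloor+1}$ kills $H^m(G;\Z)$ for $m>0$.
If $n\leq p$, then $H^{2n}(\Gamma_{n,k};\Z)$ has exponent exactly
$p^{n(k-1)+1}$.
\end{quot}

\noindent
(An element of order $p^3$ in the cohomology of the $SL_2$ analogue of
$\Gamma_{2,2}$ was found in \cite[\S3.2]{BP}.) We also confirm the model of
\cite{PR} in any fixed range of degrees, for Lie algebras defined over $\Z$
and almost all $p$.

The closest earlier result of this kind concerns torsion-free groups. Huber,
Kings and Naumann \cite{HKN} refined Lazard's isomorphism \cite{L2} to
integral coefficients for uniform pro-$p$ groups, and Feuerpfeil \cite{Fe}
deduced the comparison of Bockstein spectral sequences for those groups. For
finite groups of small class there is a comparison in low degrees in
\cite{GG}. Our proof borrows several known ideas. The Weil algebra goes back
to \cite{Ca}, and \eqref{eq: D} is the cochain algebra of a Lie $2$-algebra
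in the sense of \cite{BC}. The map $\rho$ of section~\ref{sec: weight} is a
divided power form of the van Est map (compare \cite{AC}). Dividing
$m$-cochains by $p^m$ is the d\'ecalage device of \cite[\S8]{BO}, and is
akin to the use of saturations in \cite{L2,HKN}.

\section{Lie rings and their groups}

\subsection{Some preliminaries}
In sections~2.1--2.3 and~3 we allow $p=2$. Put $q=p$ for $p$ odd and $q=4$
for $p=2$. The letter $A$ always stands for $\Z_p$ or $\Z/p^r$. A \emph{Lie
lattice} is a Lie algebra over $\Z_p$ which is free of finite rank. We will
use the following published results.

\smallbreak\noindent
(U) \cite[Chapters 4, 6 and 9]{DDMS}. The uniform pro-$p$ groups are the
finitely generated torsion-free pro-$p$ groups $\Gamma$ with
$[\Gamma,\Gamma]\subseteq\Gamma^q$. They are exactly the groups
$\Gamma=\exp(q\ff)$ with $\ff$ a Lie lattice, and closed uniform subgroups
correspond to Lie sublattices. One has $\Gamma^{p^j}=\exp(p^jq\ff)$, and
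$\Gamma/\Gamma^p$ is the additive group $\ff/p\ff$. Given a basis of $\ff$,
every element of $\Gamma$ is uniquely
$\exp(\xi_1e_1)\cdots\exp(\xi_ne_n)$ with $\xi_i\in q\Z_p$.

\smallbreak\noindent
(L) \cite[V.2.2.6, V.2.2.7]{L2}. If $\Gamma$ is uniform, then
$H^*(\Gamma;\F_p)=\wedge H^1(\Gamma;\F_p)$.

\smallbreak\noindent
(R) \cite{Du,BH}. Homogeneous classes in the $\F_p$-cohomology of a finite
group form a regular sequence if their restrictions to a central elementary
abelian subgroup do.

\smallbreak\noindent
(S) \cite[I.4.3.2]{Il}. Let $V$ be free of finite rank over $\Z_p$, and let
$K(V,j)$ be the Eilenberg--Mac\,Lane simplicial module. The homotopy of
$\Sym K(V,1)$ is the exterior algebra on $V$ in degree $1$. That of
$\Sym K(V,2)$ is the divided power algebra on $V$ in degree $2$. In both
cases the $j$th power of $V$ comes from $\Sym^j$.

\smallbreak\noindent
(W) \cite[Theorem 2.1, Corollary 4.2]{W1}. Let $p$ be odd and let $G$ be
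powerful and $p$-central with the $\Omega$EP. Then $H^*(G;\F_p)$ is free
graded commutative on $n$ generators of degree $1$ and $n$ of degree $2$,
where $n=\dim\Omega_1(G)$.

\subsection{The Weil algebra}
Write $W=W(\cP)$. The conditions on $\cP$ say that $Ds$ lies in
$W\otimes R$, so $D$ is defined over $\Z_p$. Also
$$
DQ(x)=[Dx,x]=[s,x]-[Q(x),x]=[s,x]-J(x),
$$
so $D^2x=0$. Now $W\otimes\Q_p$ is freely generated by the $x_i$ and the
$Dx_i$. Hence $D^2=0$, and $W\otimes\Q_p$ is acyclic in positive degrees.
For the same reason, a derivation of square zero on $W$, or a map of
differential algebras from $W$ to a torsion-free algebra, is determined by
its values on the $x_i$.

A \emph{morphism} $f:\cP\to\cP'$ is a linear map $F\to F'$ which takes $R$
into $R'$ and induces a homomorphism of Lie rings $F/R\to F'/R'$. It gives,
functorially, a map of differential algebras $f^*:W(\cP')\to W(\cP)$, with
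\begin{equation}\label{eq: morphism}
f^*x'=f(x),\qquad f^*s'=f(s)+Q'(f(x))-f(Q(x)).
\end{equation}
We call $f$ \emph{strict} if it preserves the brackets on $F$ and $F'$.

\subsection{Lattice presentations}
A \emph{lattice presentation} $(\ff,\rr)$ is one with $J=0$, that is, a Lie
lattice with an ideal of finite index. The next lemma reduces most questions
to this case. Its first half is the classical Ado--Iwasawa argument.

\begin{lem}\label{lem: retract}
For every presentation $\cP$ there are a lattice presentation $\cL$ and
morphisms $i:\cP\to\cL$ and $j:\cL\to\cP$ with $ji=1$.
\end{lem}
\begin{proof}
Let $L=F/R$ be killed by $p^e$, and let $U$ be its enveloping algebra over
$\Z/p^e$. By \cite{L1}, $L$ embeds in $U$. For $u\in L$ there are $a<b$ with
$(\ad u)^{p^a}=(\ad u)^{p^b}$ on $L$, so $z=u^{p^b}-u^{p^a}$ is central
modulo $p$. If $[z,U]\subseteq p^cU$ with $c\geq1$, then
$[z^p,w]\equiv pz^{p-1}[z,w]$ modulo $p^{2c}U$, so
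$[z^p,U]\subseteq p^{c+1}U$. Therefore $z^{p^{e-1}}$ is central.

It follows that $U$ is a finite module over a finitely generated central
subring $Z$. By Krull's intersection theorem, each nonzero element of $U$
survives in one of the finite rings $U/\mathfrak m^cU$, with $\mathfrak m$
maximal in $Z$. Hence $L$ acts faithfully on a finite abelian $p$-group
$P/P'$, where $P$ is free of finite rank over $\Z_p$. The endomorphisms of
$P$ which preserve $P'$ and induce an element of $L$ form a Lie lattice
$\ff_0$ that maps onto $L$.

Choose linear maps $i_0:F\to\ff_0$ and $j_0:\ff_0\to F$ over $L$. Let
$\ff=\ff_0\times F$, with the zero bracket on the second factor. Map $\ff$
to $L$ through the first factor, and let $\rr$ be the kernel. Then
$i(u)=(i_0u,u)$ and $j(v,u)=j_0v+u-j_0i_0u$ are the required morphisms.
\end{proof}

\subsection{The functor $\Exp$}\label{sec: exp}
Let $p$ be odd. By \cite[Theorem 6.28]{DDMS},
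$$
p^{-1}\log(e^{pX}e^{pY})=X+Y+p\,\Theta(X,Y),\qquad
\Theta=\tfrac12[X,Y]+\cdots,
$$
where $\Theta$ is a series of Lie monomials of degree at least two whose
coefficients lie in $\Z_p$ and tend to zero. Let $\Exp(\cP)$ be the set
$F/pR$ with the product
$$
u*v=u+v+p\,\Theta(\bar u,\bar v).
$$
Here $\Theta$ is evaluated in the Lie ring $F/R$, and $p$ denotes the
injection $F/R\to F/pR$. Morphisms of presentations preserve this product.

\begin{lem}\label{lem: exp}
$\Exp(\cP)$ is a powerful $p$-central group with the $\Omega$EP, and
$\Omega_1(\Exp(\cP))=R/pR$. For a lattice presentation,
$\Exp(\ff,\rr)=\exp(p\ff)/\exp(p^2\rr)$.
\end{lem}
\begin{proof}
The surjection $\exp(pu)\mapsto u+p\rr$ preserves products, and the preimage
of $0$ is $\exp(p^2\rr)$. This proves the last statement. By
lemma~\ref{lem: retract}, every $\Exp(\cP)$ is then a subgroup of some
$\Exp(\ff,\rr)$.

Powers in $\Exp(\cP)$ are additive multiples. So $\Omega_1=R/pR$, which is
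visibly central. The $p$th powers form the kernel of the homomorphism onto
$F/pF$, so the group is powerful. Finally $\Exp(\ff,\rr)$ is the quotient of
$\Exp(\ff,p\rr)$ by its $\Omega_1$, and the $\Omega$EP passes to subgroups.
\end{proof}

\begin{pro}\label{pro: full}
Every homomorphism $\phi:\Exp(\cP)\to\Exp(\cP')$ is induced by a morphism of
presentations. In particular, $G=\Exp(\cP)$ determines the Lie ring
$\Log(G)=F/R$ up to isomorphism.
\end{pro}
\begin{proof}
By lemma~\ref{lem: retract} we may assume that both presentations are
lattice presentations. Write the groups as $\Gamma/N$ and $\Gamma'/N'$ as in
lemma~\ref{lem: exp}, and put $M'=\exp(p\rr')$. Then $M'^p=N'$, and $M'/N'$
is central in $\Gamma'/N'$. Let $\Delta\subseteq\Gamma\times\Gamma'$ be the
preimage of the graph of $\phi$, and let
$\tilde\Delta=\Delta\cdot(1\times M')$.

We have $\tilde\Delta/(1\times N')\cong\Gamma\times M'/N'$, with $\Delta$
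corresponding to the first factor. This quotient is powerful, and
$1\times N'\subseteq\tilde\Delta^p$. So $\tilde\Delta$ is powerful, and by
(U) it equals $\exp(p\tilde\ff)$ for a Lie sublattice $\tilde\ff$ of
$\ff\times\ff'$.

Since $\tilde\Delta^p\subseteq\Delta\subseteq\tilde\Delta$, the set
$\log\Delta$ is an additive subgroup. Thus $\phi:\ff/p\rr\to\ff'/p\rr'$ is
additive. It lifts to a linear map $f:\ff\to\ff'$, and
$f(\rr)\subseteq\rr'$. Now
$\tilde\ff=\{(u,u'):u'-f(u)\in\rr'\}$. The fact that this is closed under
the bracket says that $f$ is a morphism.
\end{proof}

\section{Quotients of uniform groups}

In this section $p$ is any prime and $(\ff,\rr)$ is a lattice presentation
with Weil algebra $W$. We set
$$
\Gamma=\exp(q\ff),\qquad N=\exp(q^2\rr),\qquad G=\Gamma/N.
$$
The groups $\Gamma/\Gamma^{p^k}$ with $p^k\geq q$ are of this form. Our goal
is the following.

\begin{thm}\label{thm: lattice}
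There is a quasi-isomorphism $(W,qD)\to C^*(G;\Z_p)$ of complexes. For $p$
odd it induces isomorphisms of rings
$$
\Psi:H^*(W\otimes A,pD)\to H^*(G;A)
$$
which are natural for strict morphisms.
\end{thm}

We will construct a differential algebra $\cB$ of analytic cochains which
maps both to $W$ and to the cochains on a model of $BG$.

\subsection{A model for $BG$}
Let $X$ be the simplicial set whose $m$-simplices are the families
$(g_{ab})_{0\le a\le b\le m}$ in $\Gamma$ with $g_{aa}=1$ and
$g_{ab}g_{bc}\equiv g_{ac}$ modulo $N$. Reduction modulo $N$ is a map
$X\to BG$ to the nerve of $G$. It is a trivial Kan fibration, because edges
can be lifted and a simplex of dimension at least two has all its edges in
its boundary. Let $C^*$ be the normalized cochains of $X$ with values in
$\Z_p$. Then $H^*(C^*\otimes A)=H^*(G;A)$. A set-theoretic section
$\sigma:G\to\Gamma$ with $\sigma(1)=1$ gives a section $BG\to X$, and so a
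quasi-isomorphism $C^*\to C^*(G;\Z_p)$.

For $1\le i\le m$ and $1\le i<j\le m$ put
$$
g_i=g_{i-1,i}\in\Gamma,\qquad
h_{ij}=g_{i-1,j-1}\,g_{i,j-1}^{-1}\,g_{i,j}\,g_{i-1,j}^{-1}\in N.
$$
Solving for $g_{i-1,j}$, by induction on $j-i$, shows that these elements
identify $X_m$ with $\Gamma^m\times N^{\binom m2}$. Each $g_{ab}$ is a word
in the $g_i$ and $h_{ij}$, and this word reduces to $g_{a+1}\cdots g_b$ when
all $h_{ij}=1$. We record two consequences.

\smallbreak\noindent
(a) Under a simplicial operator, each new $g_i$ is a word in the old
coordinates. Each new $h_{ij}$ is a product of conjugates of the old
$h_{ab}^{\pm1}$ by words in the old $g_a$.

\smallbreak\noindent
(b) The image of the degeneracy which repeats the vertex $l-1$ is the set
where $g_l=1$ and $h_{ij}=1$ whenever $l\in\{i,j\}$.

\smallbreak
Using (U), give $\Gamma$ coordinates $\xi\in(q\Z_p)^n$ relative to the basis
$e_i$, and give $N$ coordinates $\zeta\in(q^2\Z_p)^n$ relative to the basis
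$e_i'$. This puts coordinates on $X_m$. A \emph{Hurwitz series} in variables
$t$ is a series $\sum a_\alpha t^\alpha/\alpha!$ with $a_\alpha\in\Z_p$.
Such a series converges when the variables lie in $q\Z_p$, and is determined
by its values near zero. Let $\cO^m$ be the ring of functions on $X_m$ given
by Hurwitz series. Assign weight $1$ to the variables $\xi$ and weight $2$
to the variables $\zeta$. Let $\Fil^w\cO^m$ consist of the series all of
whose monomials have weight at least $w$.

\begin{lem}\label{lem: hurwitz}
The simplicial operators of $X$ preserve the rings $\cO^m$ and their
filtrations. The cosimplicial ring $\gr\cO$ is the graded dual of
$\Sym(K(\ff,1)\oplus K(\rr,2))$.
\end{lem}
\begin{proof}
In the $p$-adically completed enveloping algebra of $\ff$, the element with
coordinates $\xi$ is $\sum(\xi^\alpha/\alpha!)e^\alpha$, where the
$e^\alpha$ form the Poincar\'e--Birkhoff--Witt basis. The coordinate $\xi_i$
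is the coefficient of $e_i$. So the $i$th coordinate of a product is
\begin{equation}\label{eq: product}
\sum_{\alpha,\alpha'}\frac{\xi^\alpha}{\alpha!}
\frac{\xi'^{\alpha'}}{\alpha'!}
\cdot(\text{coefficient of $e_i$ in }e^\alpha e^{\alpha'}),
\end{equation}
which is a Hurwitz series. The same argument applies to inversion in
$\Gamma$, to the group operations of $N$, to the inclusion $N\to\Gamma$, and
to conjugation $\Gamma\times N\to N$. For the last map one uses that $\ff$
acts on the enveloping algebra of $\rr$.

Hurwitz series are characterized by having integral derivatives at zero, so
those without constant term are closed under composition. After the
substitution $t=qt'$ such a series becomes $q$ times an integral series with
coefficients tending to zero. Hence formal composition agrees with
composition of functions. By (a), the rings $\cO^m$ are preserved. Again by
(a), a new variable $\zeta$ vanishes when all the old variables $\zeta$ do,
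so it lies in $\Fil^2$. Thus the filtration is preserved.

On $\gr\cO$ the operators act by linear substitutions, among the $\xi$ and
among the $\zeta$ separately. These substitutions do not involve the
bracket, so we may compute them for abelian $\ff$. In that case $(g_{ab})$
is a $1$-cochain on the simplex. The $h_{ij}$ are coordinates on its
coboundary, which is an arbitrary $2$-cocycle with values in $N$. When they
vanish, the $g_i$ are coordinates on a $1$-cocycle. These cocycles are the
simplices of $K(\rr,2)$ and $K(\ff,1)$.
\end{proof}

\subsection{The weight filtration}\label{sec: weight}
Let $\cB^m\subseteq\cO^m$ consist of the functions which vanish on
degenerate simplices. With the cup product and the coboundary $\delta$, this
is a filtered differential algebra $\cB$.

\begin{lem}\label{lem: divisible}
We have $\cB^m=\Fil^m\cB^m$. Functions in $\cB^m$ take values in $q^m\Z_p$,
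and those in $\Fil^{m+1}\cB^m$ take values in $pq^m\Z_p$.
\end{lem}
\begin{proof}
By (b), a series lies in $\cB^m$ exactly when each of its monomials
involves, for every $l$, a coordinate of $g_l$ or of some $h_{ij}$ with
$l\in\{i,j\}$. So the distinct variables in such a monomial have total
weight $w_0\geq m$. If $t\in q\Z_p$, then $t^{a-1}/a!\in p\Z_p$ for all
$a\geq2$. Hence the values of $t^\alpha/\alpha!$ are divisible by $q^{w_0}$,
and by $pq^{w_0}$ if some exponent exceeds one. A monomial of weight greater
than $m$ has either $w_0>m$ or such an exponent.
\end{proof}

We therefore have a map of differential algebras
$$
\Phi:(\cB,q\delta)\to C^*,\qquad \Phi(f)=q^{-m}f\quad(f\in\cB^m).
$$

Next we map $\cB$ to $W$. By lemma~\ref{lem: hurwitz}, (S) and the K\"unneth
theorem, $H^m(\gr^w\cB)=0$ for $m\neq w$, and
$$
\bigoplus_mH^m(\gr^m\cB)=\wedge(\ff^*)\otimes\Sym(\rr^*)=W.
$$
This is an identification of rings, since the cup product is dual to the
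coproduct induced by the diagonal, for which $\ff$ and $\rr$ are primitive.
The generator $x_i$ is the class of $\xi_i\in\cB^1$, and $s_i$ is the class
of the coordinate $\zeta_i\in\cB^2$ of $h_{12}$. As $\gr^m\cB^{m+1}=0$, we
obtain a surjective ring homomorphism
$$
\rho:\cB^m\to\gr^m\cB^m\to H^m(\gr^m\cB)=W^m.
$$
Its kernel in degree $m$ is
$\cK^m=\Fil^{m+1}\cB^m+\delta\Fil^m\cB^{m-1}$.

\begin{lem}\label{lem: rho}
$\cK$ is an acyclic subcomplex of $\cB$, and $\rho\delta=D\rho$.
\end{lem}
\begin{proof}
The formula for $\cK$ shows that it is a subcomplex. The complex $\gr^w\cK$
agrees with $\gr^w\cB$ in degrees less than $w$, consists of the
coboundaries of $\gr^w\cB$ in degree $w$, and is zero above that. So it is
acyclic. Each $\cK^m$ is complete for the filtration, and successive
approximation shows that $\cK$ is acyclic.

It follows that $\delta$ induces a derivation $D'$ of square zero on $W$.
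Regard $\xi=\sum\xi_ie_i$ and $\zeta=\sum\zeta_ie'_i$ as cochains with
values in $\ff$. On $X_2$ we have $g_{02}=h_{12}^{-1}g_1g_2$. So
\eqref{eq: product} gives, modulo $\Fil^3$,
$$
\delta\xi=\xi(g_1)+\xi(g_2)-\xi(g_{02})
\equiv\zeta-\sum_{i>j}\xi_i(g_1)\xi_j(g_2)[e_i,e_j].
$$
Applying $\rho$ yields $D'x=s-Q(x)=Dx$. Therefore $D'=D$.
\end{proof}

\subsection{The $\F_p$-cohomology of $G$}
Since $\delta\Phi(f)=q\Phi(\delta f)$, every $\Phi(f)$ is a cocycle modulo
$q$. Let $\bar x_i,\bar s_i\in H^*(G;\F_p)$ be the classes of $\Phi(\xi_i)$
and $\Phi(\zeta_i)$.

\begin{lem}\label{lem: modp}
The monomials $\bar x_{i_1}\cdots\bar x_{i_a}\bar s^\alpha$ with
$i_1<\dots<i_a$ form a basis of $H^*(G;\F_p)$.
\end{lem}
\begin{proof}
The $\bar x_i$ are the characters $\exp(qu)\mapsto x_i(u)$ modulo $p$, and
they inflate to a basis of $H^1(\Gamma;\F_p)$. The group $\Gamma$ acts
trivially on $N/N^p$. Pulled back to $BG$, the element $h_{12}$ becomes the
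factor set $\sigma(g)\sigma(g')\sigma(gg')^{-1}$. Hence the $\bar s_i$ are
the components of the class of the central extension $\Gamma/N^p\to G$.

Let $M=\exp(p^{-1}q^2\rr)$. Then $M/N=M/M^p$ is central and elementary
abelian of rank $n$. The $\bar s_i$ restrict on it to the components of the
class of $M/M^{p^2}$, an extension whose $p$th power map is bijective. For a
suitable basis $t_i$ of $H^1(M/N;\F_p)$, these components equal $\beta t_i$
modulo nilpotent elements. (For $p=2$, note that $M/M^4\cong(\Z/4)^n$.) They
are thus a system of parameters in a Cohen--Macaulay ring, and so a regular
sequence. By (R), the $\bar s_i$ form a regular sequence.

Now consider the Lyndon--Hochschild--Serre spectral sequence of
$N\to\Gamma\to G$. By (L), its $E_2$ page is the Koszul complex of
$H^*(G;\F_p)$ on the $\pm\bar s_i$. So $E_3$ is concentrated on the base,
and
$$
H^*(G;\F_p)/(\bar s_1,\dots,\bar s_n)=H^*(\Gamma;\F_p)
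=\wedge(\bar x_1,\dots,\bar x_n).
$$
Together with regularity, this proves the lemma.
\end{proof}

\begin{lem}\label{lem: kernel}
$\Phi(\cK)\subseteq pC^*+\delta C^*$.
\end{lem}
\begin{proof}
Lemma~\ref{lem: divisible} deals with $\Fil^{m+1}\cB^m$. If
$f\in\Fil^m\cB^{m-1}$, it gives $\Phi(f)=pa$ for a cochain $a$, and then
$\Phi(\delta f)=(p/q)\delta a$. For $p$ odd this is a coboundary. For $p=2$
it represents the Bockstein of the mod $2$ cocycle $a$. That Bockstein is
zero, because the generators in lemma~\ref{lem: modp} lift to cocycles
modulo $4$.
\end{proof}

\subsection{The integral cohomology of $G$}
The following observation will be used twice.

\begin{lem}\label{lem: vanish}
Let $(I,d)$ and $(C,\delta)$ be complexes of torsion-free $\Z_p$-modules,
with $I$ acyclic. Let $\varphi:(I,pd)\to(C,\delta)$ be a chain map with
$\varphi(I)\subseteq pC+\delta C$. Then $\varphi$ induces zero on cohomology
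with coefficients in $A$.
\end{lem}
\begin{proof}
Given $u\in I$, write $\varphi(u)=pa+\delta b$. Then
$p\varphi(du)=\delta\varphi(u)=p\delta a$, so $\varphi(du)=\delta a$. This
settles the case $A=\Z_p$. If $z$ is a cocycle of $(I,pd)$ modulo $p^r$,
then $dz=p^{r-1}y$ with $dy=0$. Writing $y=dv$, we get $z=du+p^{r-1}v$ for
some $u$. Finally $\varphi(p^{r-1}v)\in p^rC+\delta C$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm: lattice}]
The complex $(W,D)$ is a direct sum of free complexes of length at most one,
and $\rho$ is onto with acyclic kernel. So $\rho$ has a section
$\psi:(W,D)\to(\cB,\delta)$ which is a chain map. Consider
$$
\Phi\psi:(W,qD)\to C^*.
$$
By lemma~\ref{lem: kernel}, the ring homomorphism $\cB\to H^*(G;\F_p)$ given
by $\Phi$ factors through $W/pW$. The resulting map $W/pW\to H^*(G;\F_p)$ is
the one induced by $\Phi\psi$, and it is bijective by lemma~\ref{lem: modp}.
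The cone of $\Phi\psi$ is therefore acyclic modulo $p$. It is torsion-free
with finitely generated cohomology in each degree, so it is acyclic with
coefficients in every $A$.

Let $p$ be odd. By lemmas~\ref{lem: rho}, \ref{lem: kernel}
and~\ref{lem: vanish}, $\Phi$ vanishes on $H^*(\cK\otimes A,p\delta)$. As
$\cB=\psi W\oplus\cK$, this group is the kernel of the surjective ring
homomorphism
$$
\rho:H^*(\cB\otimes A,p\delta)\to H^*(W\otimes A,pD).
$$
So the isomorphism $\Psi$ induced by $\Phi\psi$ is characterized by
$\Psi\rho=\Phi$, and it is multiplicative.

A strict morphism induces a map of the simplicial sets $X$. As in
lemma~\ref{lem: hurwitz}, this map is given by Hurwitz series and respects
the filtrations. It commutes with $\Phi$ and $\rho$, and hence with $\Psi$.
\end{proof}

\noindent\textbf{Example:}
Let $p=2$ and let $\ff=\rr$ be abelian of rank two, so that $G=(\Z/4)^2$.
The generator $c$ of $H^3(G;\Z)$ reduces to
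$\bar c=\bar x_1\bar s_2+\bar x_2\bar s_1$. Its square is the integral
Bockstein of $Sq^2\bar c=\bar x_1\bar s_2^2+\bar x_2\bar s_1^2$. This equals
$2(c_1c_2^2+c_1^2c_2)\neq0$, where $c_1,c_2$ are the Chern classes of the
two factors. In $W$ every element of odd degree has square zero. So there is
no ring isomorphism at $p=2$.

\section{The General Case}

From now on $p$ is odd.

\subsection{Naturality}

\begin{pro}\label{pro: natural}
For every presentation $\cP$ there is a ring isomorphism
$$
\Psi:H^*(W(\cP)\otimes A,pD)\to H^*(\Exp(\cP);A).
$$
It is natural for all morphisms, and it is induced by a quasi-isomorphism of
complexes over $\Z_p$.
\end{pro}
\begin{proof}
First let $f:(\ff,\rr)\to(\ff',\rr')$ be a morphism of lattice
presentations, not necessarily strict. Form the lattice presentation
$$
\ff''=\{(u,u')\in\ff\times\ff':u'-f(u)\in\rr'\},\qquad
\rr''=\rr\times\rr'.
$$
The projections $\pi$ and $\pi'$ to $\ff$ and $\ff'$ are strict. The map
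$i(u)=(u,f(u))$ is a morphism with $\pi i=1$ and $\pi'i=f$. So it suffices
to prove naturality for $i$.

Let $t_1,\dots,t_l$ be a basis of the linear forms on $\ff''$ which vanish
on $i(\ff)$. With $T=0\times\rr'$ we have $\ff''=i(\ff)\oplus T$ and
$\rr''=i(\rr)\oplus T$. Modulo decomposable elements, $Dt_a$ is the
restriction of $t_a$ to $\rr''$. Therefore
$$
W''=\pi^*W\otimes\wedge(t_1,\dots,t_l)\otimes\Z_p[Dt_1,\dots,Dt_l]
=\pi^*W\oplus I,
$$
where $I$ is the ideal generated by the $t_a$ and $Dt_a$. This ideal is
killed by $i^*$, and it is acyclic for $D$ by exactness of the Koszul
complex.

With coefficients in $\F_p$, the classes $\Psi(t_a)$ are characters which
vanish on the image of $\Exp(i)$, and the $\Psi(Dt_a)$ are their Bocksteins.
So $\Exp(i)^*\Psi$ kills $I/pI$. By lemma~\ref{lem: vanish} it kills
$H^*(I\otimes A,pD)$ for every $A$. Thus $\Exp(i)^*\Psi$ and $\Psi i^*$
agree on this summand. They agree on the other summand by naturality for
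$\pi$.

For general $\cP$, take $i$, $j$ and $\cL$ as in lemma~\ref{lem: retract}
and put $\Psi_\cP=\Exp(i)^*\Psi_\cL\,j^*$. This is a ring homomorphism
induced by a chain map. Naturality for lattice presentations shows that
$\Psi_\cP$ is natural and independent of the choices, and that its inverse
is $i^*\Psi_\cL^{-1}\Exp(j)^*$.
\end{proof}

In particular, $H^*(\Exp(\cP);\F_p)=W/pW$ with Bockstein $\beta=D$.

\subsection{The Lie correspondence for all odd primes}

\begin{pro}\label{pro: onto}
Every powerful $p$-central group $G$ with the $\Omega$EP is isomorphic to
some $\Exp(\cP)$.
\end{pro}
\begin{proof}
We use induction on $|G|$, the trivial group being clear. Suppose first that
$V=\Omega_1(G)$ is not contained in the Frattini subgroup. Then
$G=G'\times\Z/p$, and $G'$ satisfies the hypotheses. We are done because
$\Z/p=\Exp(\Z_p,\Z_p,0)$ and $\Exp$ preserves products.

Now suppose that $V$ lies in the Frattini subgroup, and let $n=\dim V$. The
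group $\bar G=G/V$ is powerful, has the $\Omega$EP, and is $p$-central by
\cite{Bu}. So $\bar G=\Exp(F,R,[\cdot,\cdot])$. Since
$H^1(\bar G;\F_p)=H^1(G;\F_p)$, (W) shows that $F$ has rank $n$, and that
$\wedge(x_1,\dots,x_n)$ injects into $H^*(G;\F_p)$.

By proposition~\ref{pro: natural}, the class of the extension $G$ in
$H^2(\bar G;V)$ has the form
$$
\lambda(s)+\sum_{i<j}x_ix_j\,\mu(e_i,e_j),
$$
with $\lambda:R/pR\to V$ linear and $\mu$ alternating. Let $z$ be a nonzero
element of $R/pR\subseteq\bar G$. By naturality, the restriction of the
class to $\langle z\rangle$ is $\lambda(z)$ times a generator of
$H^2(\Z/p;\F_p)$. The extension does not split over $\langle z\rangle$,
since all elements of order $p$ lie in $V$. So $\lambda$ is injective, and
we use it to identify $V$ with $R/pR$.

Lift $\mu$ to an alternating map $F\times F\to R$ and add it to the bracket.
This does not change $\bar G$, and by \eqref{eq: morphism} the extension
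class becomes $s$. Inflation to $G$ now kills the $s_i$. It therefore kills
the components of $\beta s=[s,x]-J(x)$, and hence those of $J(x)$. As the
exterior algebra injects, $J$ takes values in $pR$.

So $(F,pR,[\cdot,\cdot])$ is a presentation. Its group $G^+$ is a central
extension of $\bar G$ by $pR/p^2R\cong\F_p^n$. By \eqref{eq: morphism},
inflation to $G^+$ also kills the $s_i$. The kernel of inflation in degree
two is spanned by the $n$ components of the extension class, so these
components form a basis of the span of the $s_i$. Thus the extension classes
of $G$ and $G^+$ agree under an isomorphism of the kernels, and
$G\cong G^+$.
\end{proof}

Lemma~\ref{lem: exp} and propositions~\ref{pro: full}, \ref{pro: natural}
and~\ref{pro: onto} together give our main result.

\begin{thm}\label{thm: main}
Let $p$ be odd. The powerful $p$-central $p$-groups with the $\Omega$EP are
exactly the groups $G\cong\Exp(\cP)$. For $A=\Z_p$ or $\Z/p^r$ there is an
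isomorphism of graded rings
$$
H^*(G;A)\cong H^*(W(\cP)\otimes A,\,pD),
$$
induced by a quasi-isomorphism of complexes over $\Z_p$. It is natural for
morphisms of presentations, and these induce all homomorphisms between such
groups.
\end{thm}

Since $W\otimes\Q_p$ is acyclic in positive degrees, we conclude:

\begin{cor}\label{cor: smith}
The Bockstein spectral sequence of $G$ is that of the complex $(W,pD)$. If
$m>0$ and $d_1,\dots,d_l$ are the nonzero elementary divisors of
$D:W^{m-1}\to W^m$, units included, then
$H^m(G;\Z)\cong\bigoplus_i\Z_p/pd_i\Z_p$.
\end{cor}

Recall from \cite{BP} that a uniform tower is a sequence of $p$-central
groups $G_i$ with $G_i/\Omega_1(G_i)=G_{i-1}$ and $G_0=1$, in which the
$p$th power maps $\Omega_1(G_{i-1})\to\Omega_1(G_i)$ are bijective for
$i\geq2$. The next statement is \cite[Theorem 3.14]{BP} when $p\geq5$, up to
a rescaling of the bracket.

\begin{cor}\label{cor: tower}
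Let $p$ be odd, and let $G_{k+1}\to G_k\to\dots\to G_1$ be a uniform tower
with $k\geq2$. Then $G_k\cong\Exp(F,p^{k-1}F,[\cdot,\cdot])$. If
$[e_i,e_j]=\sum c_{ij}^te_t$ and $e_t'=p^{k-1}e_t$, then
$$
\beta x_t=-\sum_{i<j}c_{ij}^tx_ix_j,\qquad
\beta s_t=\sum_{i,j}c_{ij}^ts_ix_j+\eta_t,\qquad
\sum_t\eta_te_t=-p^{1-k}J(x).
$$
The class $[\eta]\in H^3(F/pF;\ad)$ vanishes if and only if $\Log(G_k)$
lifts to a Lie algebra over $\Z/p^k$. This happens if and only if the tower
below $G_k$ extends to a uniform tower of length $k+2$.
\end{cor}
\begin{proof}
The group $G_k$ is powerful with the $\Omega$EP. It has order $p^{nk}$ and
exponent $p^k$, where $n=\dim\Omega_1(G_k)$. This forces $R=p^{k-1}F$, and
the formulas are \eqref{eq: D} modulo $p$. The relation $\beta^2=0$ shows
that $\eta$ is a cocycle. Adding $p^{k-1}\mu$ to the bracket changes $\eta$
by the coboundary of $\pm\mu$. So $[\eta]=0$ exactly when the bracket can be
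chosen with $J\equiv0$ modulo $p^k$.

In that case $\Exp(F,p^kF,[\cdot,\cdot])$ extends the tower by one step, and
its cohomology is $W/pW$. The tower then extends once more by
\cite[Theorem 2.32]{BP}, which holds for all odd $p$. Conversely, in a tower
of length $k+2$ the group at level $k+1$ is some
$\Exp(F',p^kF',[\cdot,\cdot])$. By proposition~\ref{pro: full}, $F'/p^kF'$
is a lift of $\Log(G_k)$.
\end{proof}

\subsection{The extension property cannot be dropped}
Let $F$ carry any alternating bracket. The product
$u*v=u+v+\frac p2[u,v]$ makes $G=F/p^2F$ a powerful $p$-central group of
class at most two. These are the bracket groups of \cite{BP}. The Lie ring
of $G$ has the presentation $(F,p^2F,p[\cdot,\cdot])$. Let $\bar W$ be the
reduction modulo $p$ of the Weil algebra of this presentation. Its
differential is $dx=0$, $ds=-J(x)$, where $J$ belongs to $[\cdot,\cdot]$ and
we identify $p^2F/p^3F$ with $F/pF$. If $J\equiv0$ modulo $p$, then
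$H^*(G;\F_p)\cong H^*(\bar W)$ by theorem~\ref{thm: main}.

\begin{thm}\label{thm: counter}
For every odd $p$ there is such a group $G$, with $F$ of rank $12p-4$, for
which
$$
\dim H^{4p-2}(G;\F_p)<\dim H^{4p-2}(\bar W).
$$
\end{thm}
\begin{proof}
Let $\F=\F_{p^2}$ and $m=2p-1$. Let $\hh$ be the product of $m$ Heisenberg
algebras over $\F$, with basis $u_i,v_i,z_i$ and $[u_i,v_i]=z_i$. For
$a\in\F$, let $T_a$ be the $\F$-linear map which kills the $u_i$ and $v_i$
and multiplies the $z_i$ by $a$. On the $\F_p$-space $\F\oplus\hh$, extend
the bracket of $\hh$ by $[a,a']=0$ and $[a,h]=T_ah$. Then
$J(a,h,h')=-a[h,h']$, while $J$ vanishes on triples with zero, two or three
entries in $\F$. Lift this bracket to $F=\Z_p^2\oplus F_0$, with
$[\Z_p^2,\Z_p^2]=0$ and $[F,F_0]\subseteq F_0$.

The subgroup $G_0=F_0/p^2F_0$ is normal, with quotient $E=(\Z/p^2)^2$. Since
$\hh$ is a Lie algebra of class two, $G_0=\Exp(F_0,pF_0,[\cdot,\cdot])$. So
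$M=H^*(G_0;\F_p)$ is $\wedge(\hh^*)\otimes\Sym(\hh^*)$. Conjugation by a
lift of $-a$ is induced by a morphism congruent to $1-pT_a$ modulo $p^2$. By
\eqref{eq: morphism}, it acts on $M$ as the automorphism
$$
\gamma_a:\quad x\mapsto x,\qquad s\mapsto s+aQ(x).
$$
Let $\partial_a$ be the derivation of $M$ with $\partial_ax=0$ and
$\partial_as=aQ(x)$. Fix a basis $a_1,a_2$ of $\F$ over $\F_p$. Write
$\operatorname{Kos}(\partial)$ for the Koszul complex $M\to M^2\to M$ of
$\partial_{a_1},\partial_{a_2}$, and $\operatorname{Kos}(\gamma)$ for that
of $\gamma_{a_1}-1,\gamma_{a_2}-1$.

Our calculation of $J$ shows that $\bar W=S\otimes\operatorname{Kos}(\partial)$,
where $S$ is a polynomial ring on two cocycles of degree two. On the other
hand $\gamma_a^p=1$, so the norm elements of the two factors of $E$ act as
zero on $M$. The tensor product of the two periodic resolutions then shows
that $S\otimes\operatorname{Kos}(\gamma)$ computes $H^*(E;M)$. By the
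Lyndon--Hochschild--Serre spectral sequence, its cohomology bounds that of
$G$ from above.

Now $\partial_a$ lowers the degree in $s$ by one, and
$\gamma_a-1-\partial_a$ lowers it by at least two. Hence, in each degree of
$M$, the differentials of $\operatorname{Kos}(\gamma)$ have rank at least
that of the differentials of $\operatorname{Kos}(\partial)$. The same holds
on any direct summand which is stable under these operators and graded by
the degree in $s$. It is therefore enough to find such a summand of
$M^{2m}\otimes\F$, with a complement of the same kind, on which the
$\gamma_a$ have fewer common fixed vectors than the $\partial_a$ have common
zeros.

The space $\hh^*\otimes\F$ has a basis consisting of the $\F$-linear
coordinates $u_i^*,v_i^*,z_i^*$ and their Galois conjugates. Let $\sigma_i$
be the generator of degree two corresponding to $z_i^*$, and let
$\omega_i=u_i^*v_i^*$ in the exterior algebra. Then
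$\gamma_a\sigma_i=\sigma_i+a\omega_i$, the conjugate formula holds for
$\bar\sigma_i$, and all other generators are fixed. Give $\sigma_i$ the
multidegree of $\omega_i$ and $\bar\sigma_i$ that of $\bar\omega_i$, and
give all other generators independent multidegrees. The operators preserve
this multigrading.

The component containing $\sigma_1\cdots\sigma_m$ is the tensor product of
the planes $\langle\sigma_i,\omega_i\rangle$. Identify it with
$\F[w_1,\dots,w_m]/(w_1^2,\dots,w_m^2)$, where $w_i$ replaces $\sigma_i$ by
$\omega_i$. Let $\varepsilon_j$ be the elementary symmetric functions of the
$w_i$. Then $\partial_a$ is multiplication by $a\varepsilon_1$, and
$\gamma_a$ is multiplication by $\sum_{j=0}^ma^j\varepsilon_j$. Since
$m<p^2$, a vector fixed by all $\gamma_a$ is killed by every $\varepsilon_j$
with $j\geq1$. But
$$
\varepsilon_1\varepsilon_{p-1}=p\,\varepsilon_p=0,\qquad
\varepsilon_p\varepsilon_{p-1}=\binom{2p-1}{p}\varepsilon_{2p-1}\neq0.
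$$
So the fixed vectors form a proper subspace of the common kernel of the
$\partial_a$.
\end{proof}

\subsection{Calculating exponents in various cases}

\begin{thm}\label{thm: exponent}
Let $G$ be a powerful $p$-central group with the $\Omega$EP, of exponent
$p^k>1$. Then $p^{(k-1)\lfloor m/2\rfloor+1}$ kills $H^m(G;\Z)$ for $m>0$.
If $n\leq p$, then $H^{2n}(\Gamma_{n,k};\Z)$ has exponent exactly
$p^{n(k-1)+1}$.
\end{thm}
\begin{proof}
Write $G=\Exp(\cP)$ and $t=p^{k-1}$, so that $tF\subseteq R$. The subalgebra
$W_0$ of $W$ generated by the $x_i$ and $Dx_i$ is a Koszul complex, acyclic
in positive degrees. Since $s=Dx+Q(x)$, it contains each $ts_i$. So for a
cocycle $z$ of degree $m>0$ we have $t^{\lfloor m/2\rfloor}z=Du$ with
$u\in W_0$. The bound follows from theorem~\ref{thm: main}.

Next, $\Gamma_{n,k}=\Exp(\mathfrak{gl}_n,t\,\mathfrak{gl}_n)$. Here
$s=t\sigma$, where $\sigma$ is the matrix of polynomial generators. The
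coefficients $c_1(\sigma),\dots,c_n(\sigma)$ of its characteristic
polynomial are cocycles. As $t^jc_j(\sigma)=c_j(s)$ lies in $W_0$, it equals
$D\tau_j$ for some polynomial $\tau_j$ in $x$ and $s$, which can be chosen
with integer coefficients. Setting $\sigma=0$ maps $W$ onto the
Chevalley--Eilenberg complex of $\mathfrak{gl}_n$. Let $y_j$ be the image of
$\tau_j$.

Regard $y_j$ as a left invariant form on the unitary group $U(n)$. Up to
sign, the forms $y_j/(2\pi i)^j$ represent the exterior generators of
$H^*(U(n);\Z)$ which transgress to the Chern classes \cite{Ca,Bo}. Hence
$|\int y_1\cdots y_n|=\prod_j(2\pi)^j$. Let $\omega$ be the product of all
entries of $x$. The fibrations $U(j-1)\to U(j)\to S^{2j-1}$ give
$$
\Big|\int\omega\Big|=\prod_{j=1}^n2^{j-1}\operatorname{vol}(S^{2j-1})
=\prod_{j=1}^n\frac{(2\pi)^j}{(j-1)!}.
$$
Thus $y_1\cdots y_n=\pm\prod_j(j-1)!\cdot\omega$. The coefficient is a
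$p$-adic unit when $n\leq p$.

Suppose that $\lambda c_n(\sigma)=pDu$ with $\lambda\in\Z_p$ and $u\in W$.
Then $u-\lambda p^{-1}t^{-n}\tau_n$ is a cocycle of $W\otimes\Q_p$, and so a
coboundary. Set $\sigma=0$ and multiply by $y_1\cdots y_{n-1}$. The
Chevalley--Eilenberg complex of $\mathfrak{gl}_n$ has no nonzero
coboundaries in top degree. So $\lambda p^{-1}t^{-n}y_1\cdots y_n$ is an
integral multiple of $\omega$, and $pt^n$ divides $\lambda$.
\end{proof}

Finally we let $k$ vary. Let $\ff$ be a Lie lattice, and put
$\Gamma=\exp(p\ff)$ and $G_k=\Gamma/\Gamma^{p^k}$. The Weil algebras of all
the $G_k$ have the same underlying algebra
$\wedge(\ff^*)\otimes\Sym(\ff^*)$, and
$$
D=D_0+tD_1,\qquad t=p^{k-1}.
$$
Here $D_0$ is the Chevalley--Eilenberg differential with coefficients in
$\Sym(\ff^*)$, and $D_1$ is the Koszul differential. Regard $t$ as an
indeterminate. The complex is acyclic in positive degrees once $t$ is
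inverted. So for $m>0$ the nonzero elementary divisors of $D:W^{m-1}\to W^m$
over $\Q_p[t]$ are powers $t^{a_1},\dots,t^{a_l}$, with
$a_1\le\dots\le a_l$.

\begin{cor}\label{cor: growth}
Fix $m>0$.

\noindent
{\rm(a)} There are integers $b_i$ such that
$H^m(G_k;\Z)\cong\bigoplus_i\Z/p^{a_ik+b_i}$ for all large $k$.

\noindent
{\rm(b)} If $\ff$ is obtained from a fixed Lie algebra free of finite rank
over $\Z$, then for all but finitely many $p$ we have
$H^m(G_k;\Z)\cong\bigoplus_i\Z/p^{a_i(k-1)+1}$ for every $k\geq1$.
\end{cor}
\begin{proof}
The minors of $D$ of size $j\le l$ are polynomials in $t$ whose least order
of vanishing at zero is $a_1+\dots+a_j$. For large $k$, their least $p$-adic
valuation at $t=p^{k-1}$ is therefore $(a_1+\dots+a_j)k$ plus a constant.
Corollary~\ref{cor: smith} gives (a). In case (b), the matrices which put
$D$ into Smith normal form over $\Q[t]$ are defined and invertible over
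$\Z_{(p)}[t]$ for almost all $p$. Now set $t=p^{k-1}$.
\end{proof}

The spectral sequence $E_r$ of \cite{PR} is that of the double complex
$(D_0,D_1)$ over $\F_p$. Its differential $d_r$ records the elementary
divisors $t^r$ of $D$ over $\F_p[t]$. In case (b) the same Smith normal form
is valid over $\F_p[t]$. Hence, in any fixed range of degrees and for almost
all $p$, the page $E_r$ is additively isomorphic to the page $B_{r+1}^*$ for
$G_2$, for every $r$. We do not know whether this holds without the
restriction on $p$. In general the pages $B_r^*$ are given by
corollary~\ref{cor: smith}.

\smallbreak\noindent\textbf{Example:}
Take $\ff=\mathfrak{gl}_n$. The elements $\tau_j$ and $c_j(\sigma)$ above
define a map to $(W,D_0+tD_1)$, over $\Q[t]$, from the complex
$$
\wedge(y_1,\dots,y_n)\otimes\Q[t][c_1,\dots,c_n],\qquad dy_j=t^jc_j.
$$
It is a quasi-isomorphism modulo $t$ because $\mathfrak{gl}_n$ is reductive
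\cite{Ca}. It is also one after inverting $t$, so it is a quasi-isomorphism.
This determines the nonzero $a_i$. For fixed $n$ and $m>0$, almost all $p$,
and every $k$, we find that $p\,H^m(\Gamma_{n,k};\Z)$ is the $m$th
cohomology group of
$$
\wedge(y_1,\dots,y_n)\otimes\Z_p[c_1,\dots,c_n],\qquad
dy_j=p^{j(k-1)}c_j,\quad\deg c_j=2j.
$$

\end{document}
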